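\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title[A short proof for whiskered tori]{Invariant whiskered tori by a parameterization method: a short proof of the a posteriori theorem}
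\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the \emph{a posteriori} theorem of Fontich, de la Llave and Sire on whiskered tori of exact symplectic maps. The smallness conditions, the loss of domain and the final estimate are theirs. The hyperbolic bundles need not be trivial or reducible.

The splitting along the initial torus is used to build a modification of the linearized operator which is invertible with no loss of analyticity. A Neumann series keeps it invertible during the whole iteration. As a result, the Newton step needs no invariant bundles, no adapted frame and no counterterm.

The twist matrix has to contain the center projection. This projection is missing from the original formula, and we show by an example that the statement fails without it.
\end{abstract}

\maketitle

\section{Introduction}

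Our purpose is to give a simpler proof of the main theorem of Fontich, de la Llave and Sire \cite[Theorem 3.11]{FLS09}.

Let $F$ be an analytic exact symplectic map in dimension $2d$, let $\omega\in\RR^l$ be Diophantine, and write $f_+(\theta)=f(\theta+\omega)$. A map $K$ defined on $\TT^l$ parameterizes an invariant torus of frequency $\omega$ when
\begin{equation}\label{inv}
F\circ K=K_+ .
\end{equation}
The torus is \emph{whiskered} when the linearized dynamics along it is hyperbolic except in $2l$ directions. The theorem says that near a good enough approximate solution $K_0$, which is whiskered and satisfies a twist condition, there is an exact solution.

Newton's method for \eqref{inv} requires an approximate inverse of
\[
\cL_Kw=Mw-w_+,\qquad M=DF(K).
\]
Let $J$ be the matrix of the symplectic form, and put $X=DK$ and $\eta=X^\top J(K)$. At a solution we have $MX=X_+$ and $\eta_+M=\eta$. These $l$ invariant vectors and $l$ invariant covectors are the only reason why $M$ is not hyperbolic. We therefore replace $\cL_K$ by
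\begin{equation}\label{H}
\cH_Kw=(M-X_+p-q_+\eta)\,w-w_+ ,
\end{equation}
where the matrix functions $p$ and $q$ are computed from $K_0$ and never changed. They are chosen so that, at $K_0$, the subtracted terms nearly cancel the center part of $M$. Then $\cH_K$ has a bounded inverse for all $K$ near $K_0$.

The form of the two new terms makes them easy to compensate. The first is tangent to the torus, and is absorbed by a change of parameterization. The second depends only on $\eta w$, which can be predicted, up to a quadratic error, before $w$ is known. Each compensation costs one difference equation with constant coefficients. The resulting Newton step is formula \eqref{step}.

The persistence of whiskered tori goes back to Graff \cite{Gra74} and Zehnder \cite{Zeh76}. The proof in \cite{FLS09} projects the Newton equation on the invariant bundles of the current approximation and brings the center part to triangular form in a moving frame. It then reconstructs the bundles for the next approximation and keeps track of their rates and of the twist. It also carries a counterterm, which a separate lemma shows to vanish. The later papers \cite{HLS12,FLS15,LS19,CCL20,FHM24} refine and extend this scheme, and they too update the bundles together with the torus. In the proof below nothing but $K$ is updated. Perturbation theory for splittings plays no part in the construction of the torus. It appears once, at the end, to check that the torus found is again whiskered.

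Several ingredients are borrowed. The approximate identities of Lemma~\ref{geom} are those of the parameterization method for Lagrangian tori \cite{LGJV05,HCFLM16}. The last of them is the usual substitute for a counterterm, and is used for whiskered tori in \cite{FHM24}. Proposition~\ref{small} and its proof are R\"ussmann's \cite{Rus75}. The transfer operator argument in Lemma~\ref{open} goes back to Mather \cite{Mat68}; for normally hyperbolic tori over rotations see \cite{HL06}. Berti and Bolle \cite{BB15} also reduce the linearized problem to two cohomological equations and the inversion of one further operator, by means of symplectic coordinates around a corrected isotropic torus. Finally, adding terms of low rank to make an operator invertible is an old device, familiar from Grushin problems \cite{SZ07} and from feedback control. What we contribute is the operator \eqref{H} and the step \eqref{step}, which we have not found in the literature. We prove all the ingredients, including the borrowed ones.

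The statement in \cite{FLS09} needs a correction in the formula for the twist, and its list of the quantities on which the constant depends is incomplete. Both points are explained in Section~\ref{sec:compare}.

\section{Definitions and notations}

\subsection{Diophantine vectors}

For $\kappa>0$ and $\nu\ge l\ge1$, we write $\omega\in D(\kappa,\nu)$ if
\[
\dist(k\cdot\omega,\ZZ)\ge\kappa^{-1}|k|^{-\nu}\qquad\text{for all }k\in\ZZ^l\setminus\{0\},
\]
where $|k|=|k_1|+\dots+|k_l|$. Taking $|k|=1$ shows that $\kappa\ge2$.

\subsection{Function spaces and cocycles}

Let $\TT^l=\RR^l/\ZZ^l$ and
\[
D_\rho=\{\theta\in\CC^l/\ZZ^l:\ |\operatorname{Im}\theta_j|\le\rho,\ j=1,\dots,l\}.
\]
We denote by $\cA_\rho$ the Banach space of functions continuous on $D_\rho$ and holomorphic inside, with the supremum norm $\|\cdot\|_\rho$. Their values are vectors or matrices according to the context. A function is \emph{real} if it is real on $\TT^l$, and $\avg f$ is its mean over $\TT^l$. We put $f_\pm(\theta)=f(\theta\pm\omega)$, so that $\|f_\pm\|_\rho=\|f\|_\rho$. Operators on vector functions act on matrix functions column by column.

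Vectors carry the Hermitian norm, and linear and multilinear maps the operator norm. Passing to the norms of \cite{FLS09} changes the constants by dimensional factors only.

For an invertible matrix function $M$ and $n\ge1$ we set $M^{(0)}=\Id$ and
\[
M^{(n)}(\theta)=M(\theta+(n-1)\omega)\cdots M(\theta),\qquad
M^{(-n)}(\theta)=M^{(n)}(\theta-n\omega)^{-1}.
\]
The \emph{transfer operator} of $M$ is $\cT w=(Mw)_-$. It satisfies
\begin{equation}\label{powers}
(\cT^nw)(\theta+n\omega)=M^{(n)}(\theta)w(\theta),\qquad n\in\ZZ .
\end{equation}

\section{Setting of the problem and results}

\subsection{Geometric setup}

The phase space is $\cM=\TT^m\times\RR^{2d-m}$, with an analytic exact symplectic form $\Omega=d\alpha$. We write $\Omega_z(v,v')=v^\top J(z)v'$; the matrix $J$ need not be constant. A map $F$ is \emph{exact symplectic} if $F^*\alpha-\alpha$ is exact. Differences of nearby maps into $\cM$ are regarded as periodic vector functions.

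To a real analytic map $K:\TT^l\to\cM$ we associate
\begin{equation}\label{objects}
E=F\circ K-K_+,\qquad M=DF(K),\qquad X=DK,\qquad \eta=X^\top J(K).
\end{equation}
If $K$ is an immersion we also put $N=(X^\top X)^{-1}$ and $P=XN$, so that
\begin{equation}\label{dual}
P^\top X=\Id,\qquad \eta\,J(K)^{-1}P=\Id .
\end{equation}
The objects associated to $K_n$ carry the index $n$.

\subsection{The result for maps}

\begin{defi}\label{ND}
Let $K$ be a real analytic immersion which extends to $D_\rho$, with $X$, $N$ and $J(K)^{-1}$ bounded there. We write $K\in ND(\rho)$ if the following two conditions hold.

\emph{Spectral condition.} The matrix $M$ is invertible on $D_\rho$, and there is a splitting $\CC^{2d}=\cE^s_\theta\oplus\cE^c_\theta\oplus\cE^u_\theta$ with $\dim\cE^c_\theta=2l$. Its projections $\Pi^s,\Pi^c,\Pi^u$ are real, belong to $\cA_\rho$ and satisfy $M\Pi^j=\Pi^j_+M$. For some $C_h>0$ and $0<\mu_1,\mu_2<1<\mu_3$ with $\mu_1\mu_3<1$ and $\mu_2\mu_3<1$, we have for all $n\ge0$ and $\theta\in D_\rho$
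\begin{equation}\label{rates}
\begin{aligned}
|M^{(n)}(\theta)v|&\le C_h\mu_1^n|v|, && v\in\cE^s_\theta,\\
|M^{(-n)}(\theta)v|&\le C_h\mu_2^n|v|, && v\in\cE^u_\theta,\\
|M^{(\pm n)}(\theta)v|&\le C_h\mu_3^n|v|, && v\in\cE^c_\theta .
\end{aligned}
\end{equation}

\emph{Twist condition.} The matrix $\avg A$ is invertible, where
\begin{equation}\label{twist}
A=P_+^\top(MY-Y_+),\qquad Y=\Pi^cJ(K)^{-1}P .
\end{equation}
\end{defi}

\begin{remark}\label{auto}
The definition in \cite{FLS09} has two further requirements, which are automatic. The first is that the bounds \eqref{rates} characterize the three spaces. For instance, if $v$ satisfies the third bound, then
$|\Pi^uv|\le C_h\mu_2^n\|\Pi^u\|_\rho\,|M^{(n)}v|\to0$. The other cases are alike.

The second is that $\avg Q$ be invertible, where $Q=(\eta\,J(K_0)^{-1}X_0)_+$. For $K=K_0$ we have $\avg Q=\avg(X_0^\top X_0)\ge\|N_0\|_{\rho_0}^{-1}\Id$. So this requirement holds for every $K$ which is $C^1$ close to $K_0$.
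\end{remark}

\begin{thm}\label{main}
Let $\omega\in D(\kappa,\nu)$ and suppose that:
\begin{enumerate}
\item $F$ is a real analytic exact symplectic map from an open subset of $\cM$ containing $K_0(\TT^l)$ into $\cM$;
\item $K_0\in ND(\rho_0)$;
\item $F$ and $J$ extend holomorphically to the complex $r$-neighborhood $B_r$ of $K_0(D_{\rho_0})$, with $|F|_{C^2(B_r)}$ and $|J|_{C^1(B_r)}$ finite.
\end{enumerate}
There is a constant $C_*$, depending only on
\begin{equation}\label{data}
\begin{gathered}
l,\quad \nu,\quad |F|_{C^2(B_r)},\quad |J|_{C^1(B_r)},\quad \|DK_0\|_{\rho_0},\quad \|N_0\|_{\rho_0},\quad \|J(K_0)^{-1}\|_{\rho_0},\\
|(\avg A_0)^{-1}|,\quad \|\Pi_0^{s,c,u}\|_{\rho_0},\quad C_h,\quad \mu_1,\quad\mu_2,\quad\mu_3,
\end{gathered}
\end{equation}
with the following property. If $0<\delta\le\min(1,\rho_0/12)$ and
\begin{equation}\label{hyp}
C_*\kappa^4\delta^{-4\nu}\|E_0\|_{\rho_0}<1,\qquad
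C_*\kappa^2\delta^{-2\nu}\|E_0\|_{\rho_0}<r,
\end{equation}
then \eqref{inv} has a solution $K_\infty\in ND(\rho_0-6\delta)$ such that
\begin{equation}\label{concl}
\|K_\infty-K_0\|_{\rho_0-6\delta}\le C_*\kappa^2\delta^{-2\nu}\|E_0\|_{\rho_0}.
\end{equation}
If $K_0$ is an embedding, then so is $K_\infty$, provided that $C_*$ is also allowed to depend on
$\iota=\inf_{\theta\ne\theta'}\dist(K_0(\theta),K_0(\theta'))/\dist(\theta,\theta')>0$.
\end{thm}

\subsection{Comparison with the original statement}\label{sec:compare}

The two remarks below are not used in the proof.

\begin{remark}[The twist]
The twist matrix printed in \cite{FLS09}, which we call $\hat A$, is \eqref{twist} with $\Pi^c$ omitted. It is asserted there (Section 4.1.3 and Proposition 4.16) that the columns of $J(K)^{-1}P$ lie in $\cE^c$ up to $O(\delta^{-1}\|E\|_\rho)$. Whenever this is true, for example when $d=l$, we have $\avg\hat A_0-\avg A_0=O(\delta^{-1}\|E_0\|_{\rho_0})$. Under \eqref{hyp} the two twist conditions are then equivalent, and Theorem~\ref{main} holds with either.

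The assertion can fail when the splitting is not orthogonal, and the statement with $\hat A$ is false in general. On $\TT\times\RR^3$, with $\Omega=dx\wedge dy+du\wedge dv$, take $K_0(\theta)=(\theta,0,0,0)$ and, for $0<\epsilon<1$,
\[
F(x,y,u,v)=\bigl(x+\omega+\epsilon+\tfrac32y-u-\tfrac12v,\ \ y,\ \ 2u-y,\ \ \tfrac12(v+y)\bigr).
\]
This map is symplectic, and it is exact because it preserves the circle $K_0(\TT)$. The matrix $DF$ is constant, with eigenvalues $1,1,2,\frac12$, and it is the identity on $\cE^c=\operatorname{span}(\partial_x,\partial_y+\partial_u+\partial_v)$. Since $J^{-1}P_0=\partial_y$, we get $\hat A_0=\frac32$, whereas $A_0=0$. None of this depends on $\epsilon$, and $|E_0|=\epsilon$.

Now $F$ preserves $y$, doubles $u-y$ and halves $v-y$. So on any solution of \eqref{inv} the coordinate $y$ is constant and $u=v=y$. Hence $x(\theta+\omega)=x(\theta)+\omega+\epsilon$. Averaging shows that $x(\theta)-\theta$ cannot be periodic, so there is no solution near $K_0$.

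We claim no novelty for the form \eqref{twist}. Later work, such as \cite{CCL20}, takes the conjugate directions inside the center bundle.
\end{remark}

\begin{remark}[The constant]
The hyperbolicity constants and $\|J(K_0)^{-1}\|_{\rho_0}$ are not listed in \cite[Theorem 3.11]{FLS09}, but the proof there uses them; see its Lemma 4.2 and Proposition 7.1.

The dependence on $\iota$ concerns only the injectivity of $K_\infty$, and cannot be avoided. Let $F(x,y,u,v)=(x+2\omega+y,y,2u,v/2)$ and
$K_0(\theta)=(2\theta,0,\epsilon\cos2\pi\theta,\epsilon\sin2\pi\theta)$. This is an embedding with error $O(\epsilon)$, and the quantities \eqref{data} are uniform as $\epsilon\to0$. Yet the only nearby solutions are the double covers $(2\theta+c,0,0,0)$.
\end{remark}

\section{The linearized operator}

From now on the assumptions of Theorem~\ref{main} are in force, and $C$ denotes various constants that depend only on \eqref{data}. For $0<\rho\le\rho_0$ and $0<\gamma\le1$, let $\cK_\rho(\gamma)$ be the set of real maps $K$ such that $K-K_0$ and its derivative belong to $\cA_\rho$ and
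\[
\|K-K_0\|_\rho+\|DK-DK_0\|_\rho\le\gamma,\qquad
\|K-K_0\|_\rho\le r/3,\qquad \|E\|_\rho\le r/3 .
\]
On this set $M$, $X$ and $\eta$ are within $C\gamma$ of $M_0$, $X_0$ and $\eta_0$. This section proves the following lemma.

\begin{lem}\label{linear}
There is $\gamma\in(0,1]$, depending only on \eqref{data}, with the following property. Assume that
\begin{equation}\label{initial}
\kappa\delta^{-\nu-1}\|E_0\|_{\rho_0}\le\gamma,\qquad \|E_0\|_{\rho_0}\le r/3 .
\end{equation}
Let $0<\sigma\le1$, $2\sigma<\rho\le\rho_0-2\delta$ and $K\in\cK_\rho(\gamma)$. Then there is a real $\Delta\in\cA_{\rho-2\sigma}$ with
\[
\|\Delta\|_{\rho-2\sigma}\le C\kappa^2\sigma^{-2\nu}\|E\|_\rho,\qquad
\|\cL_K\Delta+E\|_{\rho-2\sigma}\le C\kappa^2\sigma^{-2\nu-1}\|E\|_\rho^2 .
\]
\end{lem}

Small divisors enter only through R\"ussmann's estimate, which we apply entry by entry.

\begin{pro}\label{small}
For a scalar function $h\in\cA_\rho$ and $0<\sigma<\rho$, the equation $v-v_+=h-\avg h$ has a unique solution $v=\cR h\in\cA_{\rho-\sigma}$ of zero average. It is real if $h$ is, and
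$\|\cR h\|_{\rho-\sigma}\le C\kappa\sigma^{-\nu}\|h\|_\rho$.
\end{pro}

\begin{proof}
The Fourier coefficients must be $v_k=h_k/(1-e^{2\pi ik\cdot\omega})$ for $k\neq0$. Thus $|v_k|\le|h_k|/m_k$, where $m_k=\dist(k\cdot\omega,\ZZ)$. The points $k\cdot\omega\in\RR/\ZZ$ with $|k|\le t$ include $0$ and are at least $\kappa^{-1}(2t)^{-\nu}$ apart. Hence
\[
\Sigma(t):=\sum_{0<|k|\le t}m_k^{-2}\le2\kappa^2(2t)^{2\nu}\sum_{j\ge1}j^{-2},
\]
and therefore
\[
\sum_{k\ne0}m_k^{-2}e^{-4\pi\sigma|k|}=4\pi\sigma\int_0^\infty\Sigma(t)e^{-4\pi\sigma t}\,dt\le C\kappa^2\sigma^{-2\nu}.
\]
Parseval's identity on the $2^l$ tori $\operatorname{Im}\theta\in\{\pm\rho\}^l$ gives $\sum_k|h_k|^2e^{4\pi\rho|k|}\le2^l\|h\|_\rho^2$. By the Cauchy--Schwarz inequality, $\sum_k|v_k|e^{2\pi(\rho-\sigma)|k|}\le C\kappa\sigma^{-\nu}\|h\|_\rho$.
\end{proof}

\subsection{Geometric considerations}

Differentiating the definition of $E$ gives the first of the following identities. The other two define $g$ and $L$:
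\begin{equation}\label{ident}
MX=X_++DE,\qquad \eta_+M=\eta+g,\qquad \eta X=L .
\end{equation}

\begin{lem}\label{geom}
Let $K\in\cK_\rho(1)$, $0<\sigma\le1$, $2\sigma<\rho$ and $\ep=\|E\|_\rho$. Then
\begin{gather*}
\|DE\|_{\rho-\sigma}+\|g\|_{\rho-\sigma}\le C\sigma^{-1}\ep,\qquad
\|L\|_{\rho-2\sigma}\le C\kappa\sigma^{-\nu-1}\ep,\\
|\avg(\eta_+E)|\le C\sigma^{-1}\ep^2 .
\end{gather*}
\end{lem}

\begin{proof}
The bound on $DE$ is Cauchy's estimate. The maps $K^t=K_++tE$, $0\le t\le1$, join $K_+$ to $F\circ K$ inside $B_r$. The matrices $\eta^t=(DK^t)^\top J(K^t)$ therefore satisfy
\begin{equation}\label{etat}
\|\eta^t-\eta_+\|_{\rho-\sigma}\le C\sigma^{-1}\ep .
\end{equation}
Since $F$ is symplectic, $M^\top J(F\circ K)M=J(K)$; this holds on $D_\rho$ by analytic continuation. It gives $\eta^1M=\eta$, so $g=(\eta_+-\eta^1)M$ is bounded by \eqref{etat}.

By \eqref{ident}, $L-L_+=\eta_+DE-gX$. Moreover $\avg L=0$, because $L$ is the matrix of the exact form $d(K^*\alpha)$. So $L=\cR(\eta_+DE-gX)$, and Proposition~\ref{small} bounds $L$.

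Finally, let $I(K)\in\RR^l$ be the vector of the averages of the coefficients of $K^*\alpha$. The form $K^*(F^*\alpha-\alpha)$ is exact, since $F^*\alpha-\alpha$ is closed on the real $r$-neighborhood of $K_0(\TT^l)$ and $K$ is homotopic to $K_0$ there. Hence $I(K^1)=I(K)=I(K^0)$. An integration by parts gives
\[
\frac{d}{dt}I_j(K^t)=\avg\Omega_{K^t}(E,\partial_jK^t)=-\avg(\eta^tE)_j .
\]
Thus $\int_0^1\avg(\eta^tE)\,dt=0$, and \eqref{etat} gives the last bound.
\end{proof}

\subsection{The modified operator}

We fix, once and for all, the real matrix functions
\begin{equation}\label{pq}
q=Y_0,\qquad p=(P_0)_+^\top\,(M_0\Pi_0^c-q_+\eta_0),
\end{equation}
of sizes $2d\times l$ and $l\times 2d$. Both are bounded by $C$. The operator $\cH_K$ is defined by \eqref{H}, with this $p$ and $q$ and with the $M$, $X$ and $\eta$ of $K$.

\begin{pro}\label{modified}
There is $\gamma\in(0,1]$, depending only on \eqref{data}, such that the following holds under \eqref{initial}. For $0<\rho\le\rho_0-2\delta$ and $K\in\cK_\rho(\gamma)$, the operator $\cH_K$ is invertible on $\cA_\rho$, the $l\times l$ matrix $S_K=-\avg(p\,\cH_K^{-1}q_+)$ is invertible, and
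\[
\|\cH_K^{-1}\|\le C,\qquad |S_K^{-1}|\le C,\qquad \|\Id-\eta q\|_\rho\le\tfrac12 .
\]
\end{pro}

\begin{proof}
We write $f\approx f'$ when $\|f-f'\|_\rho\le C\gamma$, with $C$ independent of $\gamma$. In the first three steps all objects are those of $K_0$, and we drop the index. Lemma~\ref{geom}, applied on $D_{\rho_0}$ with $\sigma=\delta$, gives $DE\approx0$, $g\approx0$ and $L\approx0$.

\smallskip
\emph{Step 1: a model operator.} Let $\Pi^h=\Pi^s+\Pi^u$ and $\cH_*w=M\Pi^hw-w_+$. The equation $\cH_*w=f$ is equivalent to $(\Id-\cT\Pi^h)w=-f_-$. The transfer operator $\cT$ commutes with the projections, so by \eqref{powers} and \eqref{rates}
\[
(\Id-\cT\Pi^h)^{-1}=\Pi^c+\sum_{n\ge0}\cT^n\Pi^s-\sum_{n\ge1}\cT^{-n}\Pi^u .
\]
Hence $\cH_*$ is invertible on $\cA_\rho$ and $\|\cH_*^{-1}\|\le C$.

\smallskip
\emph{Step 2: $X$ and $\eta$ have small hyperbolic parts.} We claim that
\begin{equation}\label{central}
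\Pi^hX\approx0,\qquad \eta\Pi^h\approx0,\qquad \eta q\approx\Id .
\end{equation}
The first relation follows from Step 1, because $\cH_*(\Pi^hX)=\Pi^h_+DE$. For the second, put $c_n=\eta(\theta+n\omega)M^{(n)}(\theta)v$, so that
\[
c_{n+1}-c_n=g(\theta+n\omega)M^{(n)}(\theta)v .
\]
If $v\in\cE^s_\theta$, then $c_n\to0$ as $n\to+\infty$, and summing over $n\ge0$ gives $|\eta(\theta)v|\le C\gamma|v|$. If $v\in\cE^u_\theta$, we sum over $n<0$ instead. The third relation follows from the second and \eqref{dual}.

\smallskip
\emph{Step 3: the center part of $M$ is cancelled.} By \eqref{dual}, \eqref{central} and $L\approx0$,
\[
\begin{pmatrix}P^\top\\ \eta\end{pmatrix}
\begin{pmatrix}\Pi^cX& q\end{pmatrix}\approx
\begin{pmatrix}\Id&P^\top q\\0&\Id\end{pmatrix}.
\]
For small $\gamma$ the left side thus has an inverse bounded by $C$. The $2l$ columns of $\Pi^cX$ and $q$ are then independent, so they form a basis of $\cE^c_\theta$. It follows that $|v|\le C(|P^\top v|+|\eta v|)$ for $v\in\cE^c_\theta$. Applying this to $\Pi^cv=v-\Pi^hv$, we obtain at each point of $D_\rho$
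\begin{equation}\label{test}
|v|\le C\bigl(|\Pi^hv|+|P^\top v|+|\eta v|\bigr),\qquad v\in\CC^{2d}.
\end{equation}
Now let $Z=M\Pi^c-q_+\eta-X_+p$. The definition of $p$ gives $P_+^\top Z=0$. By \eqref{ident} and \eqref{central},
\[
\Pi^h_+Z=-(\Pi^hX)_+\,p\approx0,\qquad
\eta_+Z=(\eta+g)\Pi^c-(\eta q)_+\eta-L_+p\approx-\eta\Pi^h\approx0 .
\]
So \eqref{test}, used at $\theta+\omega$, shows that $Z\approx0$.

\smallskip
\emph{Step 4: conclusion.} Let $K\in\cK_\rho(\gamma)$. The operator $\cH_K-\cH_*$ is multiplication by
\[
Z+(M-M_0)-(X-X_0)_+\,p-q_+(\eta-\eta_0)\approx0 .
\]
For small $\gamma$, a Neumann series shows that $\cH_K$ is invertible and $\|\cH_K^{-1}-\cH_*^{-1}\|\le C\gamma$. Since $\cH_*q=-q_+$, we get
\[
-p\,\cH_K^{-1}q_+\approx pq=(P_0)_+^\top(M_0q-q_+\eta_0q)\approx A_0 .
\]
Thus $|S_K-\avg A_0|\le C\gamma$. Also $\eta q\approx\eta_0q\approx\Id$. It remains to fix $\gamma$ small enough.
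\end{proof}

\subsection{Solving the linearized equation}

\begin{proof}[Proof of Lemma~\ref{linear}]
Take $\gamma$ from Proposition~\ref{modified} and put $\ep=\|E\|_\rho$. For $\beta\in\RR^l$ define, in this order,
\begin{equation}\label{step}
b=\beta-\cR(\eta_+E),\qquad w=-\cH_K^{-1}(E+q_+b),\qquad a=\cR(pw),\qquad \Delta=w-Xa .
\end{equation}
All four functions are real, with $b,w\in\cA_{\rho-\sigma}$ and $a,\Delta\in\cA_{\rho-2\sigma}$. The vector $\avg(pw)$ equals $S_K\beta$ plus a vector independent of $\beta$, of size at most $C\kappa\sigma^{-\nu}\ep$. We choose $\beta$ so that $\avg(pw)=0$. Then $a-a_+=pw$ and
\begin{equation}\label{sizes}
\|w\|_{\rho-\sigma}\le C\kappa\sigma^{-\nu}\ep,\qquad
\|a\|_{\rho-2\sigma}\le C\kappa^2\sigma^{-2\nu}\ep .
\end{equation}
This proves the bound on $\Delta$.

Put $\xi=\eta w-b$. The equation $\cH_Kw=-E-q_+b$ reads
\begin{equation}\label{w}
\cL_Kw+E=X_+pw+q_+\xi .
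\end{equation}
By \eqref{ident}, $\cL_K(Xa)=X_+(a-a_+)+DE\,a=X_+pw+DE\,a$. Subtracting,
\begin{equation}\label{residual}
\cL_K\Delta+E=q_+\xi-DE\,a .
\end{equation}

To estimate $\xi$, multiply \eqref{w} by $\eta_+$. Using \eqref{ident} and $b-b_++\eta_+E=\avg(\eta_+E)$, we find
\[
\xi-\xi_++gw+\avg(\eta_+E)=L_+pw+(\eta q)_+\xi ,
\]
that is,
\[
\xi_+=(\Id-\eta q)_+\,\xi+(g-L_+p)\,w+\avg(\eta_+E).
\]
On $D_{\rho-2\sigma}$, the norm of the first term on the right is at most half the norm of the left side. So Lemma~\ref{geom} and \eqref{sizes} give $\|\xi\|_{\rho-2\sigma}\le C\kappa^2\sigma^{-2\nu-1}\ep^2$. They give the same bound for $DE\,a$, and \eqref{residual} completes the proof.
\end{proof}

\section{Iteration of the Newton step and convergence}

\subsection{Convergence of the scheme}

Fix $\gamma$ as in Lemma~\ref{linear}. If $C_*$ is large, then \eqref{hyp} implies \eqref{initial}. Put
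\begin{gather*}
\sigma_n=2^{-n-1}\delta,\qquad \tau_0=\rho_0-2\delta,\qquad \tau_{n+1}=\tau_n-3\sigma_n,\\
\Lambda_n=\kappa\sigma_n^{-\nu},\qquad \ep_n=2^{-4\nu n}\|E_0\|_{\rho_0}.
\end{gather*}
Then $\tau_n$ decreases to $\rho_0-5\delta$, we have $\Lambda_n\ge\sigma_n^{-1}\ge1$, and $\Lambda_n^4\ep_n$ does not depend on $n$. By \eqref{hyp},
\begin{equation}\label{hyp2}
\Lambda_0^4\ep_0<2^{4\nu}/C_*,\qquad \Lambda_0^2\ep_0<2^{2\nu}r/C_* .
\end{equation}

We construct $K_n\in\cK_{\tau_n}(\gamma)$ with $\|E_n\|_{\tau_n}\le\ep_n$ by induction, starting from $K_0$. Given $K_0,\dots,K_n$, let $\Delta_n$ be the correction provided by Lemma~\ref{linear} for $K=K_n$, $\rho=\tau_n$ and $\sigma=\sigma_n$. Put $K_{n+1}=K_n+\Delta_n$. By that lemma and Cauchy's estimate,
\begin{equation}\label{sums}
\begin{aligned}
\|K_{n+1}-K_0\|_{\tau_{n+1}}&\le\sum_{j\le n}\|\Delta_j\|_{\tau_{j+1}}\le C\sum_{j\ge0}\Lambda_j^2\ep_j\le2C\Lambda_0^2\ep_0,\\
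\|DK_{n+1}-DK_0\|_{\tau_{n+1}}&\le\sum_{j\le n}\|D\Delta_j\|_{\tau_{j+1}}\le C\sum_{j\ge0}\Lambda_j^3\ep_j\le2C\Lambda_0^3\ep_0 .
\end{aligned}
\end{equation}
If $C_*$ is large, \eqref{hyp2} makes the first bound at most $r/3$ and the sum of the two at most $\gamma$. In particular the segment from $K_n(\theta)$ to $K_{n+1}(\theta)$ lies in $B_r$. Taylor's formula gives
\begin{align*}
\|E_{n+1}\|_{\tau_{n+1}}&\le\|\cL_{K_n}\Delta_n+E_n\|_{\tau_{n+1}}+C\|\Delta_n\|_{\tau_{n+1}}^2\\
&\le C\Lambda_n^4\ep_n^2=(C\Lambda_0^4\ep_0)\,\ep_n\le\ep_{n+1},
\end{align*}
again if $C_*$ is large. As $\ep_{n+1}\le\ep_0\le r/3$, we have $K_{n+1}\in\cK_{\tau_{n+1}}(\gamma)$. None of the conditions on $C_*$ depends on $n$, so the induction is complete.

By \eqref{sums}, $K_n$ and $DK_n$ converge uniformly on $D_{\rho_\infty}$, where $\rho_\infty=\rho_0-6\delta$. The limit $K_\infty$ is real and satisfies \eqref{inv} and \eqref{concl}. Moreover
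\begin{equation}\label{C1}
\chi:=\|K_\infty-K_0\|_{\rho_\infty}+\|DK_\infty-DK_0\|_{\rho_\infty}\le C/C_* .
\end{equation}

\subsection{Non-degeneracy of the limit}

The torus has now been constructed. To see that it is whiskered, we use the classical fact that the spectral condition is open.

\begin{lem}\label{open}
Let $0<\rho\le\rho_0$, and let $M\in\cA_\rho$ be real and invertible at every point. If $\|M-M_0\|_\rho\le1/C$, then $M$ satisfies the spectral condition on $D_\rho$, and $\|\Pi^j-\Pi_0^j\|_\rho\le C\|M-M_0\|_\rho$ for $j=s,c,u$.
\end{lem}

\begin{proof}
Let $\cT$ and $\cT_0$ be the transfer operators of $M$ and $M_0$ on $\cA_\rho$. Fix $\tilde\mu_i>\mu_i$ with $\tilde\mu_1\tilde\mu_3<1$ and $\tilde\mu_2\tilde\mu_3<1$. Let $z$ lie in one of the annuli
\[
\tilde\mu_1\le|z|\le\tilde\mu_3^{-1},\qquad \tilde\mu_3\le|z|\le\tilde\mu_2^{-1}.
\]
By \eqref{rates}, on the range of each $\Pi_0^j$ the operator $z-\cT_0$ is inverted by a geometric series in $z^{-1}\cT_0$ or in $z\cT_0^{-1}$. Thus $\|(z-\cT_0)^{-1}\|\le C$. By a Neumann series, $(z-\cT)^{-1}$ exists and is within $C\|M-M_0\|_\rho$ of $(z-\cT_0)^{-1}$.

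The two annuli therefore cut the spectrum of $\cT$ into three parts. With $\cP(t)=\frac1{2\pi i}\oint_{|z|=t}(z-\cT)^{-1}dz$, the corresponding Riesz projections are
\[
\Pi^s=\cP(\tilde\mu_1),\qquad \Pi^c=\cP(\tilde\mu_3)-\cP(\tilde\mu_1),\qquad \Pi^u=\Id-\cP(\tilde\mu_3).
\]
For $M=M_0$ they are the given projections, as one sees by integrating the geometric series. Hence $\|\Pi^j-\Pi^j_0\|\le C\|M-M_0\|_\rho$ in operator norm.

Conjugating $\cT$ by multiplication by $e^{2\pi ik\cdot\theta}$ multiplies it by a number of modulus one, and this does not change $\cP(t)$. So $\Pi^j$ commutes with multiplication by scalar trigonometric polynomials. These are dense among the scalar functions in $\cA_\rho$, by Fej\'er's theorem. Hence $\Pi^j$ is multiplication by a matrix function in $\cA_\rho$, whose columns are the images of the constant basis vectors. This matrix is real, since $M$ is real and the contours are symmetric under conjugation.

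The matrices $\Pi^j(\theta)$ are complementary projections, and $M\Pi^j=\Pi^j_+M$ because $\Pi^j$ commutes with $\cT$. They have the same ranks as the $\Pi_0^j(\theta)$, being at distance less than $1$ from them. Finally, apply the spectral radius formula to $\cT$ and $\cT^{-1}$ on the three spectral subspaces, and use \eqref{powers} with $w=\Pi^j(\cdot)v$. This gives \eqref{rates} with the rates $\tilde\mu_i$ and some constant $\tilde C_h$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By \eqref{C1}, we can make $\chi$ as small as needed by enlarging $C_*$. On $D_{\rho_\infty}$, the matrices $X$, $M$ and $J(K)$ of $K_\infty$ are within $C\chi$ of those of $K_0$. Hence $N$, $P$ and $J(K)^{-1}$ exist, and the same is true of them. The identity $M^\top J(K_+)M=J(K)$ shows that $M_\infty$ is invertible.

Lemma~\ref{open} now gives the spectral condition, with $\|\Pi^c_\infty-\Pi^c_0\|_{\rho_\infty}\le C\chi$. By \eqref{twist}, $|\avg A_\infty-\avg A_0|\le C\chi$, so the twist condition holds as well. Thus $K_\infty\in ND(\rho_\infty)$.

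Lastly, $K_\infty-K_0$ has Lipschitz constant at most $\chi$. If $\chi<\iota$, the immersion $K_\infty$ is therefore injective, and so it is an embedding.
\end{proof}

\end{document}
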